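\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bq}{{\bm{q}}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\bg}{{\bm{g}}}
\newcommand{\bh}{{\bm{h}}}
\newcommand{\bal}{{\bm{\alpha}}}
\newcommand{\bga}{{\bm{\gamma}}}
\newcommand{\Aq}{A_{\bq}}
\newcommand{\Ar}{A_{\br}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}[lem]{Proposition}

\title{The size of the error term in the Khintchine--Groshev Theorem without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

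\begin{abstract}
The quantitative Khintchine--Groshev Theorem compares the number of solutions of $\|\bq\bal-\bga\|\le\psi(|\bq|)$, $|\bq|\le Q$, with its mean value $\Psi(Q)$, for almost every $n\times m$ matrix $\bal$. For $(n,m)=(2,1)$ and non-monotonic $\psi$, Hauke proved an asymptotic formula with almost square-root error, provided that the shift is a non-Liouville irrational and $\psi$ decays polynomially. We remove both hypotheses and cover the whole range $nm\ge2$. We then show that $\Psi(Q)^{1/2}$ is in general not the true size of the error. It can be replaced by an explicit quantity $\cE(Q)\ll\min\{\Psi(Q),Q\}^{1/2}$. For $(n,m)=(2,1)$ this bound is optimal up to a power of $\log\Psi(Q)$, for every shift and every prescribed order of magnitude of $\psi$.
\end{abstract}

\section{Introduction and statement of results}

\subsection*{Khintchine-type results}

Let $\psi:\N\to[0,1/2]$ and $\bga\in\R^m$. For a matrix $\bal\in\T^{n\times m}$, consider the inequality
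\begin{equation}\label{ineq}
\|\bq\bal-\bga\|\le\psi(|\bq|),\qquad \bq\in\Z^n\setminus\{\bm0\},
\end{equation}
where $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the corresponding distance to $\Z^m$. If $\sum_q q^{n-1}\psi(q)^m$ converges, then \eqref{ineq} has finitely many solutions for almost every $\bal$. The inhomogeneous Khintchine--Groshev Theorem gives infinitely many solutions for almost every $\bal$ if the series diverges and $\psi$ is monotonic.

For $n=m=1$ monotonicity cannot be dropped, by the examples of Duffin and Schaeffer \cite{ds} and Ram\'irez \cite{ram}. It is now known to be superfluous in all other dimensions. The homogeneous case was completed by Beresnevich and Velani \cite{bv}, and the case $nm\ge3$ by Allen and Ram\'irez \cite{ar}. The case $(n,m)=(2,1)$ is due to Hauke \cite{hauke} for non-Liouville irrational shifts and to Kim \cite{kim} in general. The last case, $(n,m)=(1,2)$, was settled by Allen, Hauke-Treuer and Ram\'irez \cite{ahr}. For $nm=2$, the proofs that allow a rational or an arbitrary shift work with a subset of the solutions and with second moment bounds that lose a constant factor. They do not determine how many solutions there are.

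\subsection*{The quantitative theory}

Let $\cN(\bal,Q)$ be the number of solutions of \eqref{ineq} with $|\bq|\le Q$. There are $\nu(q):=(2q+1)^n-(2q-1)^n\asymp q^{n-1}$ integer vectors of norm $q$, so the mean value of $\cN(\bal,Q)$ is
\[
\Psi(Q):=\sum_{q\le Q}w(q),\qquad\text{where}\quad w(q):=\nu(q)\,(2\psi(q))^m .
\]
Suppose that $\Psi(Q)\to\infty$. For $n\ge3$, Schmidt \cite{schmidt} (see \cite{sprindzuk} for $\bga\ne\bm0$) proved that for every $\delta>0$ and almost every $\bal$,
\begin{equation}\label{schmidt}
\cN(\bal,Q)=\Psi(Q)+O\big(\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2+\delta}\big).
\end{equation}
For $n=2$ his error term contains a divisor function and can exceed the main term \cite{bv}. For $n=1$, asymptotic formulae without monotonicity are known when $m\ge3$ (see \cite{gallagher} and \cite[Chapter 3]{harman}), and the case $m=2$ is recorded as open in \cite{oreilly}. The recent counting results \cite{abh,kmy,oreilly} concern reduced fractions only.

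The closest earlier result is \cite[Theorem 2]{hauke}. It states that \eqref{schmidt} holds for $(n,m)=(2,1)$ if $\gamma$ is a non-Liouville irrational and $\psi(q)=O(q^{-\varepsilon})$ for some $\varepsilon>0$.\footnote{Here $\nu(q)=8q$ and $\Psi(Q)=16\sum_{q\le Q}q\psi(q)$. The main term in \cite{hauke} has an additional summand $8\sum_{q\le Q}\psi(q)$. This is $O(\Psi(Q)^{1/2})$ and so does not affect \eqref{schmidt}, but it has to be omitted in Theorem \ref{thm_true}.} Rational shifts, including $\gamma=0$, and Liouville shifts are left open there. Our first theorem needs no hypothesis on $\bga$, and none on $\psi$ beyond divergence.

\begin{thm}\label{thm_sqrt}
Let $nm\ge2$ and $\bga\in\R^m$, and let $\psi:\N\to[0,1/2]$ be any function with $\Psi(Q)\to\infty$. Then for every $\delta>0$ and almost every $\bal$,
\[
\cN(\bal,Q)=\Psi(Q)+O\big(\Psi(Q)^{1/2}(\log\Psi(Q))^{2+\delta}\big),\qquad Q\to\infty .
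\]
The exponent $2+\delta$ can be replaced by $3/2+\delta$ in each of the following cases:
\begin{itemize}
\item[(a)] $nm\ge3$;
\item[(b)] $(n,m)=(2,1)$, and there is $C>0$ with $\|b\gamma\|\ge\exp(-\exp(Cb))$ for all $b\in\N$.
\end{itemize}
\end{thm}

Every non-Liouville irrational satisfies (b), so Theorem \ref{thm_sqrt} contains \cite[Theorem 2]{hauke}. By the examples mentioned above, the range $nm\ge2$ cannot be enlarged.

A variance computation over all of $\T^{n\times m}$ suggests that $\Psi(Q)^{1/2}$ is the right size for the error. However, when $w(q)$ is large, most of the variance comes from rare $\bal$. To describe what happens almost everywhere, write $w(F):=\sum_{q\in F}w(q)$ for finite $F\subset\N$, and set
\[
\cE(F):=\min_{S\subseteq F}\Big\{\sum_{j\ge0}\big|S\cap[2^j,2^{j+1})\big|^{1/2}+w(F\setminus S)^{1/2}\Big\},\qquad \cE(Q):=\cE(\{1,\dots,Q\}).
\]
We also put $\Theta(Q):=\sum_{q\le Q}\min\{1,w(q)\}$. Proposition \ref{prop_E} below shows that
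\begin{equation}\label{E_bounds}
\Theta(Q)^{1/2}\le\cE(Q)\le\Psi(Q)^{1/2},\qquad \cE(Q)\ll\min\{Q,\ \Theta(Q)\log 2Q\}^{1/2}.
\end{equation}

\begin{thm}\label{thm_true}
Let $nm\ge2$ and $\bga\in\R^m$, and let $\psi:\N\to[0,1/2]$ be any function with $\Psi(Q)\to\infty$. Then for every $\delta>0$ and almost every $\bal$,
\[
\cN(\bal,Q)=\Psi(Q)+O\big(\cE(Q)(\log\Psi(Q))^{n+m+\delta}\big),\qquad Q\to\infty .
\]
In particular, the error is always $O(Q^{1/2}(\log Q)^{n+m+\delta})$.
\end{thm}

The third theorem provides lower bounds. Note that multiplying the values of $\psi$ by factors in $[1/2,1]$ changes $\Psi$, $\Theta$ and $\cE$ only by bounded factors.

\begin{thm}\label{thm_lower}
Let $nm\ge2$ and $\bga\in\R^m$.
\begin{itemize}
\item[(i)] For every $\psi:\N\to[0,1/2]$ with $\Psi(Q)\to\infty$ there is a function $\psi'$ with $\psi/2\le\psi'\le\psi$ whose counting function $\cN'$ and main term $\Psi'$ satisfy
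\[
\limsup_{Q\to\infty}\frac{|\cN'(\bal,Q)-\Psi'(Q)|}{\Theta(Q)^{1/2}}>0
\]
for almost every $\bal$. If $(n,m)=(2,1)$, then $\psi'$ can be chosen such that also
\[
\limsup_{Q\to\infty}\frac{|\cN'(\bal,Q)-\Psi'(Q)|}{\cE(Q)(\log\Psi(Q))^{-2}}>0
\]
for almost every $\bal$.
\item[(ii)] If $(n,m)=(2,1)$, there is a function $\psi(q)\ll(\log2q)/q$ with $\Psi(Q)\to\infty$ such that for almost every $\bal$,
\[
\limsup_{Q\to\infty}\frac{|\cN(\bal,Q)-\Psi(Q)|}{\big(\Psi(Q)\log\Psi(Q)\log\log\Psi(Q)\big)^{1/2}}>0 .
\]
\end{itemize}
\end{thm}

\subsection*{Remarks on the theorems and further research}

\begin{itemize}
\item For $(n,m)=(2,1)$, Theorems \ref{thm_true} and \ref{thm_lower} show that the best error term valid for all functions of a given order of magnitude is $\cE(Q)$, up to a power of $\log\Psi(Q)$. In the other dimensions the same holds up to a power of $\log Q$, by \eqref{E_bounds}. The passage from $\psi$ to $\psi'$ is unavoidable, since very regular functions can have much smaller errors; compare \cite{wu} for constant $\psi$.

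\item Let $(n,m)=(2,1)$ and $\psi(q)\asymp q^{-s}$ with $0<s<1$. The error term in \cite{hauke} is $Q^{1-s/2+o(1)}$. Theorem \ref{thm_true} gives $Q^{1/2+o(1)}$ for every $\gamma$, and the exponent $1/2$ is optimal for this class of functions. In the same way, Theorem \ref{thm_true} improves Schmidt's bound for $n\ge3$ by a power of $Q$ whenever $\Psi(Q)\ge Q^{1+\varepsilon}$.

\item Neither $\Theta^{1/2}$ nor $\Psi^{1/2}$ can take the place of $\cE$. If $\psi$ is supported on the powers of $2$ and $w(2^j)\asymp j^3$, then at $Q=2^J$ we have $\Theta^{1/2}\asymp J^{1/2}$, $\cE\asymp J$ and $\Psi^{1/2}\asymp J^2$.

\item Apart from case (b), Theorem \ref{thm_sqrt} remains true if $\bga$ is replaced by arbitrary shifts $\bga_\bq$ depending on $\bq$. We prove it in this form.

\item We do not determine the optimal powers of the logarithm. For $(n,m)=(2,1)$, the best exponent in Theorem \ref{thm_sqrt} lies between $1/2$ and $2$ for every $\gamma$, and between $1/2$ and $3/2$ in case (b). In particular, we have not proved that $3/2+\delta$ is admissible for rational $\gamma$.
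\end{itemize}

We close with an outline of the proofs. For $nm=2$ the variance of $\cN$ can be far larger than $\Psi$. The usual remedy, which goes back to Schmidt \cite{schmidt,schmidt64} and is also used in \cite{kim,ahr}, is to discard solutions by a coprimality condition adapted to $\bga$. We instead delete the troublesome overlaps themselves. A count of common neighbours, in the style of the K\H{o}v\'ari--S\'os--Tur\'an theorem, shows that they pile up on a set of negligible measure, whatever the shifts are. For Theorem \ref{thm_true} we fix all rows of $\bal$ but one, and separate the large Fourier coefficients from the small ones. This way of using the Carleson--Hunt inequality is modelled on the treatment of dilated functions in \cite{abs,lr}. For Theorem \ref{thm_lower} we perturb $\psi$ at random and exploit good rational approximations to one entry of $\bal$. Part (ii) is analogous to an example of Berkes and Philipp \cite{bp} for trigonometric sums.

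\section{Notation and preliminary results}

\subsection*{Notation}

We write $\lambda$ for the Haar probability measure on any torus, $e(x)=\exp(2\pi ix)$, and $\tau$ for the divisor function. Implied constants may depend on $n$, $m$ and the constant $C$ in (b). In almost everywhere statements they may also depend on $\bal,\bga,\psi,\delta$. We use the classical bounds $\tau(q)\ll_\varepsilon q^\varepsilon$ and $\sum_{a\mid q}1/a\ll\log\log(16q)$.

Given shifts $\bga_\bq$, which all equal $\bga$ in case (b) and in Theorems \ref{thm_true} and \ref{thm_lower}, let
\[
\Aq:=\{\bal:\|\bq\bal-\bga_\bq\|\le\psi(|\bq|)\},\qquad D_q:=\sum_{|\bq|=q}\one_{\Aq}-w(q).
\]
Thus $\cN(\cdot,Q)-\Psi(Q)=\sum_{q\le Q}D_q$. For finite $F\subset\N$ we define the maximal function
\[
M_F:=\max_{Q\ge0}\Big|\sum_{q\in F,\ q\le Q}D_q\Big| .
\]

\subsection*{Preliminaries}

We quote two results. The first bounds the spectral norm of GCD matrices; see \cite[Theorem 2]{lr} and, for $\sigma<1$, \cite[Theorem 5]{abs}. The second is the Carleson--Hunt inequality \cite{hunt}.

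\begin{lem}\label{gcd}
Let $N\ge16$, let $G$ be a set of at most $N$ positive integers, and let $c_q\ge0$. Then
\[
\sum_{q,r\in G}c_qc_r\Big(\frac{\gcd(q,r)^2}{qr}\Big)^{\sigma}
\]
is $\ll(\log\log N)^2\sum_q c_q^2$ for $\sigma=1$, and is $\ll_\varepsilon N^\varepsilon\sum_q c_q^2$ for $\sigma=3/4$ and every $\varepsilon>0$.
\end{lem}

\begin{lem}\label{carleson}
Every finitely supported complex sequence $(c_q)_{q\in\N}$ satisfies
\[
\int_\T\max_Q\Big|\sum_{q\le Q}c_qe(qx)\Big|^2\,dx\ll\sum_q|c_q|^2 .
\]
\end{lem}

\begin{proposition}\label{prop_E}
The set function $\cE$ is non-decreasing and subadditive, and \eqref{E_bounds} holds. If $\Psi(Q)\to\infty$, then $\Theta(Q)\to\infty$ and $\cE(Q)\to\infty$.
\end{proposition}

\begin{proof}
Monotonicity follows by restricting an optimal set $S$, and subadditivity by taking the union of two optimal sets. For $F=\{1,\dots,Q\}$, the expression being minimized is at least $(|S|+w(F\setminus S))^{1/2}\ge\Theta(Q)^{1/2}$. The three upper bounds come from the choices $S=\emptyset$, $S=F$ and $S=\{q\in F:w(q)\ge1\}$, the last with the Cauchy--Schwarz inequality. Finally, $\sum w(q)$ and $\sum\min\{1,w(q)\}$ diverge together.
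\end{proof}

The upper bounds rest on two maximal inequalities, proved in Sections \ref{sec_max} and \ref{sec_block}.

\begin{lem}\label{maximal}
Let $nm\ge2$ and $X\ge16$, and let $F\subset\N$ be finite with $w(F)\le X$. Put $\Lambda:=(\log\log X)^2$ in cases (a) and (b) of Theorem \ref{thm_sqrt}, and $\Lambda:=\log X$ otherwise. Then for all $y>0$,
\[
\lambda\{M_F>y\}\ll\frac1{X^2}+\frac{(1+w(F))\,\Lambda\,(\log X)^2}{y^2}.
\]
\end{lem}

\begin{lem}\label{block}
Suppose that $\bga_\bq=\bga$ for all $\bq$. Let $X\ge16$ and $R\ge1$, and let $S\subset[R,2R)$ be a set of at most $X$ integers, with $w(q)\le X$ for all $q\in S$. Then
\[
\int M_S\,d\lambda\ll|S|^{1/2}(\log X)^{n+m-1}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_sqrt}, assuming Lemma \ref{maximal}]
For $k\ge4$, apply Lemma \ref{maximal} with $X=2^k$, $F_k=\{q:\Psi(q)\le2^k\}$ and $y_k=(2^k\Lambda k^{3+\delta})^{1/2}$. This gives $\lambda\{M_{F_k}>y_k\}\ll k^{-1-\delta}$. By the Borel--Cantelli Lemma, almost every $\bal$ satisfies $M_{F_k}\le y_k$ for all large $k$. If $2^{k-1}<\Psi(Q)\le2^k$, then $|\cN(\bal,Q)-\Psi(Q)|\le M_{F_k}(\bal)$. Since $\Lambda\ll k$ always, and $\Lambda\ll(\log k)^2$ in cases (a) and (b), the theorem follows.
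\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_true}, assuming Lemmas \ref{maximal} and \ref{block}]
Sort the large integers $Q$ into classes according to the integer $k$ with $2^{k-1}<\Psi(Q)\cE(Q)\le2^k$. Each class is finite. For a non-empty class, let $Q_k$ be its largest element and put $E:=\cE(Q_k)$ and $X:=2^k$. Both $\Psi$ and $\cE$ are non-decreasing, and $1\le\cE\le\Psi^{1/2}$. Hence $\Psi(Q_k)\le X$, and every $Q$ in the class satisfies $E\le2\cE(Q)$ and $k\asymp\log\Psi(Q)$.

Let $S_0$ attain the minimum defining $\cE(Q_k)$. Put $S:=\{q\in S_0:w(q)\ge1\}$, $S_j:=S\cap[2^j,2^{j+1})$ and $F:=\{1,\dots,Q_k\}\setminus S$. Then
\[
|S|\le X,\qquad\sum_j|S_j|^{1/2}\le E,\qquad w(F)\le|S_0|+w(\{1,\dots,Q_k\}\setminus S_0)\le E^2 .
\]
For $Q\le Q_k$ we have $|\cN(\cdot,Q)-\Psi(Q)|\le M_F+\sum_jM_{S_j}$. Lemma \ref{maximal} gives $\lambda\{M_F>Ek^{2+\delta}\}\ll k^{-1-\delta}$. Lemma \ref{block} and Markov's inequality give
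\[
\lambda\Big\{\sum_jM_{S_j}>Ek^{n+m+\delta}\Big\}\ll k^{-1-\delta}.
\]
The Borel--Cantelli Lemma now proves the first assertion. The second follows from \eqref{E_bounds} and $\Psi(Q)\ll Q^n$.
\end{proof}

\section{Proof of Lemma \ref{maximal}}\label{sec_max}

Let $\cP$ be the set of non-zero vectors in $\Z^n$ whose first non-zero coordinate is positive. For $G\subseteq F$, let $\cP_G:=\{\bq\in\cP:|\bq|\in G\}$. The set attached to $-\bq$ and a shift $\bga$ is the set attached to $\bq$ and the shift $-\bga$. Moreover, condition (b) is invariant under $\gamma\mapsto-\gamma$. It therefore suffices to prove the lemma with $D_q$ replaced by
\[
D_q^+:=\sum_{\bq\in\cP,\ |\bq|=q}\big(\one_{\Aq}-\lambda(\Aq)\big).
\]
The main step is the following variance estimate.

\begin{lem}\label{variance}
In the setting of Lemma \ref{maximal} there are measurable sets $\Aq^*\subseteq\Aq$, $\bq\in\cP_F$, with
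\begin{equation}\label{removed}
\sum_{\bq\in\cP_F}\lambda(\Aq\setminus\Aq^*)\ll X^{-2},
\end{equation}
such that for every $G\subseteq F$,
\begin{equation}\label{var_bound}
\sum_{\bq,\br\in\cP_G}\lambda(\Aq^*\cap\Ar^*)\le\Big(\sum_{\bq\in\cP_G}\lambda(\Aq)\Big)^2+O(\Lambda\, w(G)).
\end{equation}
\end{lem}

\subsection*{Overlap estimates for parallel vectors}

If $\bq$ and $\br$ are linearly independent, then testing against characters shows that $(\bq\bal,\br\bal)$ is uniformly distributed on $\T^{2m}$. So $\Aq$ and $\Ar$ are independent, and only parallel pairs matter.

Throughout this section, to a pair of integers $q\ge r\ge1$ we attach
\[
g=\gcd(q,r),\qquad a=q/g,\qquad b=r/g,\qquad\Delta=\min\Big\{\frac{\psi(q)}a,\frac{\psi(r)}b,\frac1{ab}\Big\}.
\]
The parallel pairs in $\cP$ with norms $q$ and $r$ are exactly the pairs $(\bq,\br)=(a\bg,b\bg)$ with $\bg\in\cP$ and $|\bg|=g$. There are $\nu(g)/2\ll g^{n-1}$ of them.

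\begin{lem}\label{overlap}
For every such pair,
\[
|\lambda(\Aq\cap\Ar)-\lambda(\Aq)\lambda(\Ar)|\ll\sum_{j=1}^m(\psi(q)\psi(r))^{m-j}\Delta^j .
\]
\end{lem}

\begin{proof}
The point $\bg\bal$ is uniformly distributed on $\T^m$. Hence $\lambda(\Aq\cap\Ar)$ is a product of $m$ factors of the form $\lambda\{x\in\T:ax\in I,\ bx\in J\}$, where $I$ and $J$ are arcs of lengths $2\psi(q)$ and $2\psi(r)$. It suffices to show that each factor is $\lambda(I)\lambda(J)+O(\Delta)$.

When $ax$ is given, $bx$ runs through a coset of $\frac1a\Z/\Z$, and $J$ contains $a\lambda(J)+O(1)$ points of this coset. So the error is $O(\psi(q)/a)$, and by symmetry it is $O(\psi(r)/b)$. By Parseval's identity it also equals $\sum_{t\ne0}\widehat{\one_I}(bt)\widehat{\one_J}(-at)=O(1/(ab))$.
\end{proof}

The pairs of vectors with norms $q$ and $r$ thus contribute $O(\sum_{j=1}^mC_j(q,r))$ to the error in \eqref{var_bound}, where
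\[
C_j(q,r):=g^{n-1}(\psi(q)\psi(r))^{m-j}\Delta^j .
\]
This holds for any choice of subsets $\Aq^*\subseteq\Aq$, because \eqref{var_bound} is only an upper bound. For the same reason, pairs with $\Aq^*\cap\Ar^*=\emptyset$ can be ignored.

\begin{lem}\label{harmless}
Unless $nm=2$ and $j=m$, we have $\sum_{q,r\in G,\ q\ge r}C_j(q,r)\ll w(G)(\log\log X)^2$.
\end{lem}

\begin{proof}
We have
\[
g^{n-1}(\psi(q)\psi(r))^{m/2}\ll\frac{(w(q)w(r))^{1/2}}{(ab)^{(n-1)/2}},\qquad\Delta\le\Big(\frac{\psi(q)\psi(r)}{ab}\Big)^{1/2}.
\]
If $j=m$, apply the second bound to all factors $\Delta$. If $j<m$, apply it to $j-1$ of them and use $\Delta\le1/(ab)$ for the last one. This gives
\[
C_j(q,r)\ll\frac{(w(q)w(r))^{1/2}}{(ab)^\theta},\qquad
\theta=\begin{cases}(n+m-1)/2&\text{if }j=m,\\ (n+j)/2&\text{if }j<m.\end{cases}
\]
For fixed $a,b$, the sum of the numerators over $g$ is at most $w(G)$, by the Cauchy--Schwarz inequality. This settles all cases with $\theta>1$.

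The only case left is $n=j=1<m$, where $C_1(q,r)\ll(w(q)w(r))^{1/2}\Delta$. For $i\ge0$ let $G_i:=\{q\in G:\psi(q)>(2^iX)^{-1}\}$. Since $w(G)\le X$, we have $|G_i|\le(2^iX)^{m+1}$. Note that $1/(ab)=\gcd(q,r)^2/(qr)$. By Lemma \ref{gcd} with $\sigma=1$, the pairs in $G_0$ contribute $O(w(G)(\log\log X)^2)$.

For any other pair with $\Delta>0$, let $i\ge1$ be minimal with $q,r\in G_i$. Then $\psi(q)\psi(r)\le(2^iX)^{-1}$, so the geometric mean of our two bounds for $\Delta$ gives $\Delta\le(2^iX)^{-1/4}(ab)^{-3/4}$. By Lemma \ref{gcd} with $\sigma=3/4$, these pairs contribute $O((2^iX)^{-1/8}w(G))$, which is summable over $i$.
\end{proof}

This proves Lemma \ref{variance} in case (a), with $\Aq^*=\Aq$. For the rest of its proof we assume that $nm=2$. Then $n+m=3$, and the one remaining term satisfies
\begin{equation}\label{critical}
C_m(q,r)\ll\min\Big\{\frac{w(q)}{a^2},\frac{w(r)}{b^2}\Big\}.
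\end{equation}

\begin{proof}[Proof of Lemma \ref{variance} in case (b)]
We again take $\Aq^*=\Aq$, and refine the disjointness argument of \cite{hauke}. Fix $q\in G$. For each $a\mid q$ there are at most $a$ values of $b$, and by \eqref{critical} they contribute $O(w(q)/a)$ in total. If $q\le X^4$, the sum over $a$ is $O(w(q)\log\log X)$. So let $q>X^4$. The divisors $a=1$ and $a>q^{1/10}$ contribute $O(w(q))$, by the divisor bound.

Suppose that $1<a\le q^{1/10}$ and $A_{a\bg}\cap A_{b\bg}\ne\emptyset$. We have $\psi(q)\le X/(16q)$ and $\psi(r)\le aX/(16q)$. Eliminating $\bg\bal$ from the two defining inequalities gives
\[
\|(a-b)\gamma\|\le b\psi(q)+a\psi(r)\le a^2X/q\le q^{-1/2}.
\]
Let $d$ be the least positive integer with $\|d\gamma\|\le q^{-1/2}$, so that $d\le a-b$. Let $l$ and $l'$ be the integers nearest to $d\gamma$ and $(a-b)\gamma$. Then $|(a-b)l-dl'|\le2q^{1/10-1/2}<1$. By minimality $\gcd(l,d)=1$, and hence $d\mid a-b$.

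Thus at most $a/d$ values of $b$ occur for each such $a$, and these pairs contribute $O(w(q)d^{-1}\log\log q)$. Condition (b) gives $q^{-1/2}\ge\exp(-\exp(Cd))$, so $\log\log q\ll d$. Summing over $q\in G$ finishes the proof.
\end{proof}

\subsection*{Deleting overlaps for arbitrary shifts}

Call a pair $q\ge r$ of elements of $F$ \emph{thin} if
\[
a>X^{24}\qquad\text{and}\qquad\max\{w(q),w(r)\}\le a^{-20}.
\]

\begin{lem}\label{nonthin}
The sum of $C_m(q,r)$ over the pairs in $G$ that are not thin is $O(w(G)\log X)$.
\end{lem}

\begin{proof}
By \eqref{critical}, the pairs with $a\le X^{24}$ contribute $\ll w(G)\sum_{a\le X^{24}}1/a\ll w(G)\log X$.

If $\min\{w(q),w(r)\}\le a^{-3}\max\{w(q),w(r)\}$, then $C_m(q,r)\ll a^{-3}(w(q)+w(r))$. Summing over $g$, then over $b\le a$ and then over $a$ gives $O(w(G))$.

Every remaining pair has $a>X^{24}$ and $w(q),w(r)>a^{-23}$. Consider those with $T\le a<2T$, where $T$ is a power of $2$. Both $q$ and $r$ lie in $\{q\in G:w(q)>(2T)^{-23}\}$, a set with at most $X(2T)^{23}\le(2T)^{24}$ elements. By \eqref{critical},
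\[
C_m(q,r)\ll\frac{(w(q)w(r))^{1/2}}{ab}\le T^{-1/4}\,\frac{(w(q)w(r))^{1/2}}{(ab)^{3/4}} .
\]
Lemma \ref{gcd} bounds their contribution by $O(T^{-1/8}w(G))$, which is summable over $T$.
\end{proof}

The overlaps belonging to thin pairs will be deleted. The next lemma shows that there are few places where they can occur.

\begin{lem}\label{links}
Let $m\le2$ and $T\ge3$, and let $U,U'\subset[1,2T)$ be sets of integers. For each $c\in U\cup U'$ let $Z_c\subset\T^m$ be a coset of $\frac1c\Z^m/\Z^m$. For $a\in U$, $z\in Z_a$, $b\in U'$ and $y\in Z_b$, say that $(a,z)$ is \emph{linked} to $(b,y)$ if $\gcd(a,b)=1$ and $\|z-y\|\le2T^{-10}$. Then the number $N$ of pairs $(a,z)$ that are linked to some $(b,y)$ satisfies
\[
N\ll\min\big\{|U||U'|,\ (|U||U'|)^{1/2}\,T^{4/5}\big\}.
\]
\end{lem}

\begin{proof}
We begin with an observation. Let $k,k'\le4T^2$ be coprime positive integers, and let $x,x'\in\T^m$ satisfy $kx=k'x'=0$ and $\|x-x'\|\le8T^{-10}$. Then $x=x'=0$. Indeed, $kk'(x-x')=0$ and $8T^{-10}<1/(kk')$, so $x=x'$, and coprimality does the rest.

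Suppose that $(z,y)$ and $(z_1,y_1)$ are two links with the same $a$ and $b$. The observation applies to $z-z_1$ and $y-y_1$, so the links coincide. Thus each pair $(a,b)$ carries at most one link, and $N\le|U||U'|$.

For each of the $N$ pairs $(a,z)$, choose one link and call its second modulus $\beta(a,z)\in U'$. For $a,a'\in U$, let $P(a,a')$ be the number of $(z,z')$ with $\beta(a,z)=\beta(a',z')$. By the Cauchy--Schwarz inequality,
\[
N^2\le|U'|\sum_{a,a'\in U}P(a,a').
\]
The common value of $\beta$ determines both $z$ and $z'$, so $P(a,a')\le2T$.

Now let $(z,z')$ and $(z_1,z_1')$ be counted by $P(a,a')$, with common values $b$ and $b_1$. Then $z-z'$ is within $4T^{-10}$ of a point annihilated by $b$, and $z_1-z_1'$ is within $4T^{-10}$ of a point annihilated by $b_1$. Their difference $(z-z_1)-(z'-z_1')$ is annihilated by $aa'$, which is coprime to $bb_1$. By the observation, $z-z_1=z'-z_1'$. This point is annihilated by $\gcd(a,a')$, so $P(a,a')\le\gcd(a,a')^m\le\gcd(a,a')^2$.

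The geometric mean of the two bounds gives $P(a,a')\le(2T)^{1/2}\gcd(a,a')$. Since $\sum_{a'<2T}\gcd(a,a')\le2T\tau(a)\ll T^{11/10}$, we obtain $N^2\ll|U||U'|T^{8/5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance} for $nm=2$ and arbitrary shifts]
Fix $\bg\in\cP$ and write $g=|\bg|$. For $c\in\N$ with $cg\in F$, put $Z_c:=\{z\in\T^m:cz=\bga_{c\bg}\}$. We call the closed cubes of radius $\psi(cg)/c$ centred at the points of $Z_c$ the \emph{$c$-cells}. Each has volume $v_c:=(2\psi(cg)/c)^m$, and $\bal\in A_{c\bg}$ if and only if $\bg\bal$ lies in a $c$-cell.

Whenever $\gcd(a,b)=1$, the pair $(ag,bg)$ is thin, and an $a$-cell meets a $b$-cell, we mark the smaller of the two cells (the $a$-cell in case of a tie). For every marked $c$-cell, we delete from $A_{c\bg}$ all $\bal$ for which $\bg\bal$ lies in that cell. Let $\Aq^*$ be what remains of $\Aq$ once this has been done for all $\bg$. Then $\Aq^*\cap\Ar^*=\emptyset$ for all parallel $\bq,\br$ whose norms form a thin pair. So \eqref{var_bound} follows from Lemmas \ref{harmless} and \ref{nonthin}.

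To prove \eqref{removed}, fix powers of two $T'\le T$, and consider the cells marked through thin pairs with $a\in[T,2T)$ and $b\in[T',2T')$. Necessarily $T>X^{24}/2$. All cells involved have radius at most $T^{-10}$, because $\psi^m\le w$ and $m\le2$. For fixed $\bg$ and $t>0$, let
\[
U_{\bg,t}:=\{a\in[T,2T):ag\in F,\ v_a>t\},\qquad U'_{\bg,t}:=\{b\in[T',2T'):bg\in F,\ v_b>t\}.
\]
A marked cell of volume greater than $t$ was marked because of a cell of volume greater than $t$. Applying Lemma \ref{links} twice, with the two sets interchanged, we see that the number of marked cells of volume greater than $t$ is
\[
\ll\min\big\{|U_{\bg,t}|\,T',\ (|U_{\bg,t}||U'_{\bg,t}|)^{1/2}\,T^{4/5}\big\}.
\]
The integral of this number over $t$ is the total volume of the marked cells, which bounds the deleted measure. Since $n+m=3$,
\[
\sum_{\bg\in\cP}\int_0^\infty|U_{\bg,t}|\,dt\ll\sum_{T\le a<2T}\ \sum_{g:\,ag\in F}g^{n-1}\Big(\frac{\psi(ag)}a\Big)^m\ll\sum_{T\le a<2T}\frac{w(F)}{a^2}\ll\frac XT .
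\]
The same computation for $U'_{\bg,t}$ gives $O(X/T')$. By the Cauchy--Schwarz inequality, the measure deleted for given $T,T'$ and all $\bg$ is therefore
\[
\ll X\min\Big\{\frac{T'}T,\ \frac{T^{3/10}}{(T')^{1/2}}\Big\}\le X\Big(\frac{T'}T\Big)^{1/3}\Big(\frac{T^{3/10}}{(T')^{1/2}}\Big)^{2/3}=XT^{-2/15}.
\]
Summing over $T'\le T$ gives $O(XT^{-1/8})$, and summing over $T>X^{24}/2$ gives $O(X^{-2})$.
\end{proof}

\subsection*{Finishing the proof of Lemma \ref{maximal}}

We return to general $nm\ge2$ and use the Rademacher--Menshov argument. We may assume that $F\neq\emptyset$ and $y\ge2$. For $G\subseteq F$ put $Y_G:=\sum_{\bq\in\cP_G}(\one_{\Aq^*}-\lambda(\Aq))$. Expanding the square and applying Lemma \ref{variance}, we get
\begin{equation}\label{YG}
\int Y_G^2\,d\lambda=\sum_{\bq,\br\in\cP_G}\lambda(\Aq^*\cap\Ar^*)-\frac{w(G)^2}4+w(G)\sum_{\bq\in\cP_G}\lambda(\Aq\setminus\Aq^*)\ll\Lambda w(G)+\frac1X .
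\end{equation}

Let $V(Q):=w(F\cap[1,Q])/2$. Let $Q_0<Q_1<\dots<Q_J$ be the list consisting of $0$, $\max F$, and both $Q-1$ and $Q$ for every $Q$ with $\lfloor V(Q)\rfloor>\lfloor V(Q-1)\rfloor$. Then $J\le X+1$, and for each $i$ either $Q_i=Q_{i-1}+1$ or $V(Q_i)-V(Q_{i-1})<1$. The number of solutions is non-decreasing in $Q$. Hence, outside the set $\bigcup_\bq(\Aq\setminus\Aq^*)$ of measure $O(X^{-2})$,
\[
\max_Q\Big|\sum_{q\in F,\ q\le Q}D_q^+\Big|\le1+\max_{i\le J}|Y_{F\cap[1,Q_i]}| .
\]

Consider the $O(X)$ sets $G=F\cap(Q_{u2^v},Q_{(u+1)2^v}]$ with integers $u,v\ge0$ and $(u+1)2^v\le J$. Each $F\cap[1,Q_i]$ is a disjoint union of $O(\log X)$ of them, and each $q$ lies in $O(\log X)$ of them. The Cauchy--Schwarz inequality and \eqref{YG} give
\[
\int\max_{i\le J}Y_{F\cap[1,Q_i]}^2\,d\lambda\ll\log X\sum_G\int Y_G^2\,d\lambda\ll\Lambda w(F)(\log X)^2+\log X .
\]
Chebyshev's inequality completes the proof. \qed

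\section{Proof of Lemma \ref{block}}\label{sec_block}

Put $K:=|S|$, $\eta:=\max_{q\in S}\psi(q)$ and $s:=1/\log X$. We may assume that $K\ge1$ and $\eta>0$. The hypotheses give $K\le X$ and $\eta^mR^{n-1}\le X$, so $K^s$ and $(\eta^mR^{n-1})^s$ are $O(1)$.

The vectors of norm $q$ are partitioned into $2n$ faces. A face is given by an index $i$ and a sign, through the conditions $q_i=\pm q$, $|q_l|<q$ for $l<i$, and $|q_l|\le q$ for $l>i$. It suffices to treat one index and one sign. Let $\bal_1,\dots,\bal_n\in\T^m$ be the rows of $\bal$, and fix the rows $\bal_l$ with $l\ne i$. The face contributes $f_q(\pm q\bal_i)$ to $D_q$, where for $z\in\T^m$,
\[
f_q(z):=\sum_{(q_l)_{l\ne i}}\Big(\one\Big[\big\|z+\sum_{l\ne i}q_l\bal_l-\bga\big\|\le\psi(q)\Big]-(2\psi(q))^m\Big).
\]
We have $\widehat{f_q}(\bm0)=0$. For $\bh\in\Z^m\setminus\{\bm0\}$, summing the geometric series in each $q_l$ gives
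\[
|\widehat{f_q}(\bh)|\ll u(\bh):=\prod_{k=1}^m\min\Big\{\eta,\frac1{|h_k|}\Big\}\prod_{l\ne i}\min\Big\{R,\frac1{\|\bh\cdot\bal_l\|}\Big\}.
\]
Note that this majorant does not depend on $q$. Put $\Gamma:=\sum_{\bh\ne\bm0}u(\bh)^{1+s}$. For $\bh\ne\bm0$, the numbers $\bh\cdot\bal_l$ are independent and uniformly distributed on $\T$. Moreover,
\[
\sum_{h\in\Z}\min\{\eta,|h|^{-1}\}^{1+s}\ll\frac{\eta^s}s,\qquad\int_\T\min\{R,\|x\|^{-1}\}^{1+s}\,dx\ll\frac{R^s}s .
\]
Therefore
\begin{equation}\label{Gamma}
\int\Gamma\,d\lambda\ll(\eta^mR^{n-1})^s\,s^{-(n+m-1)}\ll(\log X)^{n+m-1}.
\end{equation}

We may thus assume that $\Gamma<\infty$ for the fixed rows. Then $\mathcal H:=\{\bh\ne\bm0:u(\bh)>1/K\}$ is finite. Write $f_q=f_q'+f_q''$, where $f_q'$ is the part of the Fourier series with frequencies in $\mathcal H$. We apply Lemma \ref{carleson} separately for each $\bh\in\mathcal H$, with $x=\pm\bh\cdot\bal_i$. This gives
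\[
\int\max_Q\Big|\sum_{q\in S,\ q\le Q}f_q'(\pm q\bal_i)\Big|\,d\bal_i\ll K^{1/2}\sum_{\bh\in\mathcal H}u(\bh)\le K^{1/2}K^s\,\Gamma\ll K^{1/2}\,\Gamma .
\]
By Parseval's identity, $\int|f_q''|^2\,d\lambda\ll K^{s-1}\Gamma\ll\Gamma/K$. Hence
\[
\int\sum_{q\in S}|f_q''(\pm q\bal_i)|\,d\bal_i\ll K^{1/2}\,\Gamma^{1/2}.
\]
Adding these two bounds, integrating over the other rows and using \eqref{Gamma} proves the lemma. \qed

\section{Proof of Theorem \ref{thm_lower}}

\subsection*{Random perturbations}

Let $t_q$, $q\in\N$, be independent and uniformly distributed on $[1/2,1]$, and put $\psi'(q):=t_q^{1/m}\psi(q)$. Fix $\bal$, and let $N_q(s)$ be the number of $\bq$ with $|\bq|=q$ and $\|\bq\bal-\bga\|\le s$. Then
\[
\cN'(\bal,Q)-\Psi'(Q)=\sum_{q\le Q}\xi_q,\qquad\xi_q:=N_q(\psi'(q))-t_qw(q),
\]
and the random variables $\xi_q$ are independent. Let $\tilde t_q$ and $\tilde\xi_q$ denote independent copies. Define $\sigma_q=\sigma_q(\bal)$ as the largest $\sigma\ge0$ with $\PP(|\xi_q-\tilde\xi_q|\ge\sigma)\ge1/500$, and put
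\[
\cV(\bal,Q):=\sum_{q\le Q}\sigma_q^2 .
\]

\begin{lem}\label{random}
Let $y(Q)\to\infty$, and suppose that $\limsup_Q\cV(\bal,Q)/y(Q)^2>0$ for almost every $\bal$. Then, with probability one, $\limsup_Q|\cN'(\bal,Q)-\Psi'(Q)|/y(Q)>0$ for almost every $\bal$.
\end{lem}

\begin{proof}
Fix $\bal$ as in the hypothesis, and fix $Q$. The variable $\sum_{q\le Q}\sigma_q^2\,\one[|\xi_q-\tilde\xi_q|\ge\sigma_q]$ is at most $\cV$ and has mean at least $\cV/500$. Hence $\sum_{q\le Q}(\xi_q-\tilde\xi_q)^2\ge\cV/1000$ with probability at least $1/1000$.

The differences $\xi_q-\tilde\xi_q$ are independent and symmetric, so multiplying them by independent random signs $\epsilon_q$ does not change their joint law. For real $x_q$, the Paley--Zygmund inequality gives $\PP\big((\sum\epsilon_qx_q)^2\ge\frac14\sum x_q^2\big)\ge\frac3{16}$. Together with the triangle inequality, this shows that for an absolute $c>0$,
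\[
\PP\Big(\Big|\sum_{q\le Q}\xi_q\Big|\ge c\,\cV(\bal,Q)^{1/2}\Big)\ge c .
\]
Apply this along a sequence of $Q$ on which $\cV(\bal,Q)/y(Q)^2$ is bounded away from zero. It follows that $\limsup_Q|\sum_{q\le Q}\xi_q|/y(Q)>0$ with probability at least $c$. Since $y(Q)\to\infty$, this is a tail event, and so it has probability one. Fubini's theorem finishes the proof.
\end{proof}

The first assertion of Theorem \ref{thm_lower}(i) follows from Lemma \ref{random} and the next estimate.

\begin{lem}\label{theta}
For almost every $\bal$ we have $\cV(\bal,Q)\gg\Theta(Q)$ for all large $Q$.
\end{lem}

\begin{proof}
Suppose first that $w(q)\ge1/2$. We have $\xi_q-\tilde\xi_q\equiv(\tilde t_q-t_q)w(q)\pmod1$. For given $\tilde t_q$, the right-hand side is uniformly distributed on an interval of length at least $1/4$. So it is within $1/100$ of an integer with probability at most $1/10$. Hence $\sigma_q\ge1/100$.

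Now let $w(q)<1/2$, and put $\ell_q:=N_q(0.9^{1/m}\psi(q))-N_q(0.6^{1/m}\psi(q))$. With probability $1/25$ we have $t_q\ge0.9$ and $\tilde t_q\le0.6$, and then $\xi_q-\tilde\xi_q\ge\ell_q-1/4$. Since $\ell_q$ is a non-negative integer, $\sigma_q^2\ge\ell_q/2$.

If the sum of $w(q)$ over the $q$ of the second kind converges, then the first paragraph already proves the lemma, because $\Theta(Q)\to\infty$. If it diverges, apply Theorem \ref{thm_sqrt} to the restrictions of $0.9^{1/m}\psi$ and $0.6^{1/m}\psi$ to these $q$. This shows that $\sum\ell_q\sim0.3\sum w(q)$ for almost every $\bal$, where both sums run over the $q\le Q$ with $w(q)<1/2$. The lemma follows in this case too.
\end{proof}

\subsection*{Clustering near rational numbers}

From now on $(n,m)=(2,1)$, so that $\bq\bal=q_1\alpha_1+q_2\alpha_2$ and $w(q)=16q\psi(q)$. For $R\ge\mu\ge2$, put $H:=R/\mu$ and
\[
B(R,\mu):=\Big\{x\in\T:\ \Big\|x-\frac lh\Big\|\le\frac1{400HR}\ \text{ for some coprime $l,h$ with }H\le h\le2H\Big\}.
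\]

\begin{lem}\label{cluster}
If $\alpha_2\in B(R,\mu)$, $R\le q<2R$ and $w(q)\ge1000\mu$, then $\sigma_q(\bal)\ge\mu/8$ for every $\alpha_1$.
\end{lem}

\begin{proof}
Take $l/h$ as in the definition of $B(R,\mu)$, and write $\psi=\psi(q)$ and $\epsilon=1/(100h)$. The hypotheses give $h\le q$ and $h\psi\ge10$, and $\|j\alpha_2-jl/h\|\le\epsilon$ for $|j|\le q$. Every residue class modulo $h$ contains at least $q/h$ integers $j$ with $|j|\le q$. So for each real $z\equiv q\alpha_1-\gamma\pmod{1/h}$, at least $q/h$ of the vectors $\bq=(q,j)$ satisfy $\|\bq\bal-\gamma-z\|\le\epsilon$.

At least $h\psi/5$ such numbers $z$ lie in $[0.6\psi,0.9\psi]$. Let $\Omega$ be the union of the corresponding intervals $[z-2\epsilon,z-\epsilon)$. Its measure is at least $\psi/500$, and both $\Omega$ and $\Omega+3\epsilon$ lie in $[\psi/2,\psi]$. Put $f(s):=N_q(s)-16qs$. For $s\in\Omega$, the interval $(s,s+3\epsilon]$ contains one of the intervals $[z-\epsilon,z+\epsilon]$, so
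\[
f(s+3\epsilon)-f(s)\ge\frac qh-48q\epsilon\ge\frac q{2h}.
\]
Given $v\in\R$ and $s\in\Omega$, one of $f(s)$ and $f(s+3\epsilon)$ therefore differs from $v$ by at least $q/(4h)$. Hence $|f-v|\ge q/(4h)$ on a subset of $[\psi/2,\psi]$ of measure at least $\psi/1000$. Now $\xi_q=f(t_q\psi)$, and $t_q\psi$ is uniformly distributed on $[\psi/2,\psi]$. Taking $v=\tilde\xi_q$, we obtain $\sigma_q\ge q/(4h)\ge\mu/8$.
\end{proof}

\begin{lem}\label{farey}
There is an absolute constant $c>0$ with the following property. Let $I\subseteq\T$ be an interval. Let $B_j=B(R_j,\mu_j)$ be finitely many sets such that all $H_j=R_j/\mu_j$ are sufficiently large in terms of $I$, and $H_j\ge20R_i$ whenever $i<j$. Let $c_j>0$ and $Y:=\sum_jc_j/\mu_j$, and suppose that $\max_jc_j\le8000Y$. Then
\[
\lambda\Big\{x\in I:\sum_jc_j\one_{B_j}(x)\ge cY\Big\}\ge c\lambda(I).
\]
\end{lem}

\begin{proof}
The set $B_j$ consists of intervals of length $1/(200\mu_jH_j^2)$ whose centres are at least $1/(4H_j^2)$ apart. So an interval $I'$ of length at least $H_j^{-2}$ meets $O(\lambda(I')H_j^2)$ of them, and $\lambda(B_j\cap I')\ll\lambda(I')/\mu_j$. By M\"obius inversion, the number of centres in $I$ is
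\[
\sum_{H_j\le h\le2H_j}\big(\varphi(h)\lambda(I)+O(\tau(h))\big)\asymp\lambda(I)H_j^2 ,
\]
where $\varphi$ is Euler's function. Hence $\lambda(B_j\cap I)\asymp\lambda(I)/\mu_j$.

For $i<j$, the intervals of $B_i$ have length at least $1/(400R_i^2)\ge H_j^{-2}$. Applying the upper bound to each of them that meets $I$ gives $\lambda(B_i\cap B_j\cap I)\ll\lambda(I)/(\mu_i\mu_j)$. Thus on $I$ the function $\sum_jc_j\one_{B_j}$ has mean $\asymp Y$ and mean square $\ll Y^2+Y\max_jc_j\ll Y^2$. The Paley--Zygmund inequality gives the claim.
\end{proof}

We combine Lemma \ref{farey} with the following consequence of the Lebesgue density theorem. Suppose that measurable sets $\Omega_k\subseteq\T$ satisfy $\lambda(\Omega_k\cap I)\ge c\lambda(I)$ for every interval $I$ and all $k\ge k_0(I)$. Then $\limsup_k\Omega_k$ has density at least $c$ in every interval, and so it has full measure.

\subsection*{Finishing the proof of Theorem \ref{thm_lower}}

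\begin{proof}[Proof of the second assertion in (i)]
Write $\Psi,\Theta,\cE$ for the values at $Q$, and put $L:=\log\Psi$. By Lemma \ref{random}, it suffices to show that $\limsup_Q\cV(\bal,Q)L^4/\cE^2>0$ for almost every $\bal$. If $\cE/(L^2\Theta^{1/2})$ is bounded along a subsequence, this follows from Lemma \ref{theta}. So we may assume that
\begin{equation}\label{E_large}
\cE/(L^2\Theta^{1/2})\to\infty .
\end{equation}

Let $Q$ be large and $d:=\lceil3\log_2\Psi\rceil$. Let $F_0$ be the set of $q\le Q$ with $w(q)<1$ or $q<2^d$. The choice $S=\{q\in F_0:w(q)\ge1\}$ shows that $\cE(F_0)\le(d\Theta)^{1/2}+\Theta^{1/2}=o(\cE)$. Split the other $q\le Q$ into $O(L^2)$ classes, according to the power of two $W$ with $W\le w(q)<2W$ and the residue of $\lfloor\log_2q\rfloor$ modulo $d$. By subadditivity, some class $F$ satisfies
\[
E:=\cE(F)\gg\cE/L^2 .
\]
For those $j$ with $K_j:=|F\cap[2^j,2^{j+1})|>0$, put
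\[
R_j:=2^j,\qquad\mu_j:=\min\Big\{\frac W{1000},\frac E{K_j^{1/2}}\Big\},\qquad c_j:=K_j\mu_j^2,\qquad Y:=\sum_jK_j\mu_j .
\]

We check the hypotheses of Lemma \ref{farey}. We have $K_j\le|F|\le\Theta$ and $E^2\le w(F)\le2W\Theta$. Since $E^2/\Theta\to\infty$ by \eqref{E_large}, all $\mu_j$ are at least $2$ for large $Q$. Next, $\mu_j\le\Psi$, and the indices $j$ are at least $d$ and are congruent modulo $d$. Hence $H_j\ge\Psi^2$, and $H_j\ge\Psi^2R_i$ for $i<j$. Finally, in the definition of $\cE(F)$, let $S$ be the union of those sets $F\cap[2^j,2^{j+1})$ for which $\mu_j=E/K_j^{1/2}$. This gives
\[
E\le Y/E+(2000Y)^{1/2}.
\]
Consequently $\max_jc_j\le E^2\le8000Y$.

Let $\Omega_Q$ be the set where $\sum_jc_j\one_{B(R_j,\mu_j)}\ge cY$. By Lemma \ref{farey} and the remark following it, almost every $\alpha_2$ lies in infinitely many $\Omega_Q$. For $\alpha_2\in\Omega_Q$ and any $\alpha_1$, Lemma \ref{cluster} yields
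\[
\cV(\bal,Q)\ge\frac1{64}\sum_jc_j\one_{B(R_j,\mu_j)}(\alpha_2)\gg Y\gg E^2\gg\frac{\cE^2}{L^4}.
\]
Both assertions in (i) hold with probability one, so a single $\psi'$ satisfies both.
\end{proof}

\begin{proof}[Proof of (ii)]
For $k\ge10$ put $R_k:=2^{k^2}$ and $\mu_k:=k\log k$. Define $\psi$ by requiring that $w(q)=1000\mu_k$ for $R_k\le q<R_k+2^k$, and that $w(q)=0$ for all other $q$. Then $\psi\le1/2$, $\psi(q)\ll(\log2q)/q$, and $\Psi(2R_k)\asymp2^k\mu_k$.

We have $R_{k+1}/\mu_{k+1}\ge20R_k$ and $\sum_k1/\mu_k=\infty$. Apply Lemma \ref{farey} with all $c_j=1$, over a range $k\le j\le k'$ with $\sum_j1/\mu_j\ge1$. It shows that $\bigcup_{j\ge k}B(R_j,\mu_j)$ has density at least $c$ in any given interval, once $k$ is large. Hence almost every $\alpha_2$ lies in infinitely many of the sets $B(R_k,\mu_k)$. For such $k$ and $Q=2R_k$, Lemma \ref{cluster} gives
\[
\cV(\bal,Q)\ge2^k\mu_k^2/64\gg\Psi(Q)\log\Psi(Q)\log\log\Psi(Q).
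\]
Since $\Psi'\asymp\Psi$, Lemma \ref{random} shows that almost every realization of $\psi'$ has the properties required in (ii).
\end{proof}

\end{document}
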